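\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1in]{geometry}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\fu{{\mathfrak u}}
\def\fl{{\mathfrak l}}
\def\fp{{\mathfrak p}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Gr{{\rm Gr}}

\newcommand\defn[1]{{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\begin{document}
\title{PBW degenerations of flag varieties need not be flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin's degenerate flag variety is the closure of the highest weight orbit in the PBW graded version of an irreducible representation. In types $A$, $C$ and $G_2$ it is a flat degeneration of the flag variety. We show that this is false in general: in types $E_7$ and $E_8$ its degree can be too small, even for a regular highest weight. In the same types, the Cartan embedding of PBW graded modules fails, and so does Vinberg's conjecture on generators of the semigroup of essential signatures, for every monomial order refining the degree.
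\end{abstract}
\maketitle

\section{Introduction}
The Poincar\'e--Birkhoff--Witt theorem turns the enveloping algebra $U(\n)$ of a maximal nilpotent subalgebra of a simple Lie algebra into the symmetric algebra $S(\n)$. Applied to an irreducible representation $V(\lambda)$, the same filtration produces a cyclic $S(\n)$-module $V^a(\lambda)$. Feigin \cite{Fei} defined the degenerate flag variety $X^a(\lambda) \subset \P(V^a(\lambda))$ as the closure of the highest weight orbit in this module. This paper concerns the question of whether $X^a(\lambda)$ is always a flat degeneration of the flag variety $X(\lambda) \subset \P(V(\lambda))$.

In types $A$ and $C$ it is \cite{Fei,FFiL}. In these types Feigin, Fourier and Littelmann \cite{FFL1,FFL2} found monomial bases of $V^a(\lambda)$, indexed by the lattice points of polytopes that are additive in $\lambda$, and the natural map $V^a(\lambda+\mu) \to V^a(\lambda) \otimes V^a(\mu)$ is injective. Vinberg had conjectured that bases of this kind exist, and Gornitskii \cite{Gor}, who records the conjecture, proved it for $G_2$. The theory of favourable modules \cite{FFL3} derives flatness from such bases in any type. Further bases were constructed for orthogonal Lie algebras \cite{BK,Gor2,Mak}, and for multiples of certain fundamental weights, some of them in exceptional types \cite{BD}.

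We show that none of these three properties holds for all simple Lie algebras. Let the type be $E_7$ or $E_8$, with the Bourbaki numbering. By Corollary \ref{cor:cartan}, the map $V^a(2\omega_2) \to V^a(\omega_2) \otimes V^a(\omega_2)$ has a kernel. In Theorem \ref{thm:flat} we prove that $X^a(\lambda)$ has smaller degree than $X(\lambda)$ for every odd multiple of $\omega_2$, and for infinitely many regular weights. In Theorem \ref{thm:bases} we rule out additive monomial bases and lattice polytopes, whatever choices are made.

The obstruction is a half-integer. The Lie algebra $\n$ contains a copy of $\Lambda^3(\C^7)$, and we prove (Theorem \ref{thm:degree}) that the largest number of its elements whose product acts nontrivially on $V^a(k\omega_2)$ is $\lfloor 7k/2 \rfloor$. The upper bound is an averaging argument. The lower bound comes from the classical invariant of degree seven of trivectors in seven variables.

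Our results do not decide whether the known presentation of $V^a(\lambda)$ by generators and relations extends to all types. This and other questions are stated in Section \ref{sec:future}.

\section{The PBW filtration}\label{sec:PBW}
Throughout, $\g$ is a complex simple Lie algebra, $G$ is the corresponding simply connected group, and $B \subset G$ is the Borel subgroup of the positive roots $\Phi^+$.

\subsection{PBW graded modules}
For $\alpha \in \Phi^+$ fix a root vector $f_\alpha$ of weight $-\alpha$, and let $\n$ be the span of these vectors. Let $v_\lambda$ be a highest weight vector of $V(\lambda)$. Write $U_{\leq d}(\n)$ for the span of the products of at most $d$ elements of $\n$, and set $V(\lambda)_{\leq d} = U_{\leq d}(\n)v_\lambda$. The \defn{PBW graded module} is
$$
V^a(\lambda) = \bigoplus_{d \geq 0} V(\lambda)_{\leq d}/V(\lambda)_{\leq d-1}.
$$
It is generated over $S(\n)$ by the class $\bar v_\lambda$ of $v_\lambda$. Thus $V^a(\lambda) = S(\n)/I(\lambda)$ for a homogeneous ideal $I(\lambda)$.

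\subsection{Leading forms}
Let $x_\alpha$ be the coordinates on $\n$ dual to the basis $f_\alpha$. An element $a \in S(\n)$ acts on the polynomial ring $\C[\n]$ as a differential operator $\partial_a$ with constant coefficients, and we put $\langle a,p \rangle = (\partial_a p)(0)$. Since $I(\lambda)$ is an ideal, this pairing identifies the dual of $V^a(\lambda)$ with the graded space
$$
R(\lambda) = \{p \in \C[\n] \mid \partial_a p = 0 \text{ for all } a \in I(\lambda)\}.
$$
We call $R(\lambda)$ the space of \defn{leading forms}. In projective differential geometry its graded pieces are the fundamental forms of the flag variety, which were studied by Landsberg and Manivel \cite{LaMa}. The next lemma collects some standard facts. A product of subspaces of $\C[\n]$ always means the span of the products of their elements.

\begin{lemma}\label{lem:R}
Let $\lambda$ and $\mu$ be dominant weights.
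\begin{enumerate}
\item We have $R(\lambda)R(\mu) \subset R(\lambda+\mu)$.
\item If $z \in \n$ and $z^{m+1}v_\lambda = 0$ in $V(\lambda)$, then $\partial_z^{m+1}$ annihilates $R(\lambda)$.
\item The elements of $R(\lambda)$ involve only the variables $x_\alpha$ with $\lambda(\alpha^\vee) > 0$, and $R(\lambda)$ contains $1$ and all of these variables.
\item The degree of an element of $R(\lambda)$ is at most the height of $\lambda - w_0\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi \in V(\lambda)^*$, let $F_\xi(x) = \xi(\exp(x)v_\lambda)$, a polynomial on $\n$. The space $U_{\leq d-1}(\n)$ is spanned by the powers $x^j$ with $x \in \n$ and $j<d$. So $F_\xi$ has no terms of degree less than $d$ exactly when $\xi$ vanishes on $V(\lambda)_{\leq d-1}$. In that case the degree $d$ part $p$ of $F_\xi$ satisfies $\langle x^d,p\rangle = d!\,p(x) = \xi(x^dv_\lambda)$. Therefore $R(\lambda)$ is spanned by the lowest degree parts of the polynomials $F_\xi$.

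For $\eta \in V(\mu)^*$ we have $F_\xi F_\eta = F_\zeta$, where $\zeta$ is the restriction of $\xi \otimes \eta$ to $V(\lambda+\mu) \subset V(\lambda) \otimes V(\mu)$. This proves (1). The hypothesis of (2) implies $z^{m+1} \in I(\lambda)$. For (3), note that $f_\alpha v_\lambda = 0$ if and only if $\lambda(\alpha^\vee) = 0$, and that the nonzero vectors $f_\alpha v_\lambda$ have distinct weights. Finally, (4) holds because each $f_\alpha$ lowers the height of a weight by at least one.
\end{proof}

Let $x \in \n$ act on $V^a(\lambda) \otimes V^a(\mu)$ by $x \otimes 1 + 1 \otimes x$. By the Leibniz rule, the map $a \mapsto a(\bar v_\lambda \otimes \bar v_\mu)$ on $S(\n)$ is dual to the multiplication $R(\lambda) \otimes R(\mu) \to \C[\n]$. By Lemma \ref{lem:R}(1) it descends to the \defn{Cartan map}
$$
c_{\lambda,\mu}: V^a(\lambda+\mu) \longrightarrow V^a(\lambda) \otimes V^a(\mu).
$$
This map is injective if and only if $R(\lambda)R(\mu) = R(\lambda+\mu)$.

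\subsection{Degenerate flag varieties}\label{sec:varieties}
The flag variety $X(\lambda) = G \cdot [v_\lambda] \subset \P(V(\lambda))$ has dimension
$$
D = \#\{\alpha \in \Phi^+ \mid \lambda(\alpha^\vee)>0\},
$$
and its Hilbert function is $m \mapsto \dim V(m\lambda) = \dim R(m\lambda)$. The \defn{degenerate flag variety} \cite{Fei} is
$$
X^a(\lambda) = \overline{\{[\exp(x)\bar v_\lambda] \mid x \in \n\}} \subset \P(V^a(\lambda)).
$$
By Taylor's formula, the linear function $p \in R(\lambda)$ takes the value $p(x)$ at $\exp(x)\bar v_\lambda$. Hence $X^a(\lambda)$ has Hilbert function $m \mapsto \dim R(\lambda)^m$, and it has dimension $D$ by Lemma \ref{lem:R}(3).

There is a second natural candidate, modelled on the Pl\"ucker embedding. For $\lambda = \sum_i \lambda_i\omega_i$, let $Y^a(\lambda)$ be the closure of the highest weight orbit in $\prod_{\lambda_i>0} \P(V^a(\omega_i))$, embedded by the forms of multidegree $(\lambda_i)$. Its Hilbert function is $m \mapsto \dim R'(\lambda)^m$, where
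$$
R'(\lambda) = \prod_i R(\omega_i)^{\lambda_i} \subset R(\lambda).
$$
The space $R'(\lambda)$ contains $1$ and the $D$ variables of Lemma \ref{lem:R}(3), so $Y^a(\lambda)$ also has dimension $D$. When all Cartan maps are injective, $Y^a(\lambda)$ and $X^a(\lambda)$ coincide.

\section{Trivectors in seven dimensions}\label{sec:trivectors}
Let $E = \Lambda^3(\C^7)$. It has the basis $e_I = e_i \wedge e_j \wedge e_k$, where $I = \{i<j<k\} \subset \{1,\ldots,7\}$, and the dual coordinates $x_I$. A trivector is \defn{decomposable} if it is the exterior product of three vectors. For $m \geq 0$, define
$$
W_m = \{p \in \C[E] \mid \partial_z^{m+1}p = 0 \text{ for every decomposable } z \in E\}.
$$
Thus $p \in W_m$ means that $p(y+tz)$ has degree at most $m$ in $t$, for all $y \in E$ and all decomposable $z$. The space $W_m$ is graded, and $W_mW_{m'} \subset W_{m+m'}$.

\begin{proposition}\label{prop:W}
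The largest degree of a nonzero element of $W_m$ is $\lfloor 7m/2 \rfloor$.
\end{proposition}

We prove the two inequalities in the next two subsections.

\subsection{The upper bound}
For $1 \leq i \leq 7$, let $E^{(i)} \cong \Lambda^3(\C^6)$ be the span of the $e_I$ with $i \notin I$.

We first recall why a general element of $\Lambda^3(\C^6)$ is a sum of two decomposable trivectors. The tangent space at $e_{123}$ to the cone of decomposable trivectors is spanned by the $e_I$ with $|I \cap \{1,2,3\}| \geq 2$. The tangent space at $e_{456}$ is spanned by the remaining $e_I$. So the addition map has surjective differential at $(e_{123},e_{456})$, and is dominant.

Let $p \in W_m$. For decomposable $z$ and $z'$, every term in the expansion of $(\partial_z+\partial_{z'})^{2m+1}$ kills $p$. By density, $\partial_y^{2m+1}p = 0$ for all $y \in E^{(i)}$. The powers $y^{2m+1}$ span $S^{2m+1}(E^{(i)})$, so every monomial $\prod_I x_I^{s_I}$ occurring in $p$ satisfies
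$$
\sum_{I \not\ni i} s_I \leq 2m \qquad \text{for } i = 1,\ldots,7.
$$
Each $I$ omits four indices. Adding the seven inequalities gives $4\sum_I s_I \leq 14m$. Hence $\deg p \leq 7m/2$.

\subsection{The lower bound}
It is classical that there is a nonzero homogeneous $\SL(7)$-invariant polynomial $\Delta$ of degree $7$ on $E$; see \cite{SK}.

\begin{lemma}\label{lem:Delta}
We have $\Delta \in W_2$.
\end{lemma}
\begin{proof}
The group $\SL(7)$ is transitive on the lines spanned by nonzero decomposable trivectors. It is therefore enough to show that $\Delta$ has degree at most two in $x_{123}$.

By invariance under the diagonal torus, each of the seven indices occurs exactly three times in each monomial of $\Delta$. So the degree in $x_{123}$ is at most three, and the coefficient $c$ of $x_{123}^3$ is a quartic form in the variables $x_I$ with $I \subset \{4,5,6,7\}$. The subgroup $\SL(4)$ acting on $e_4,\ldots,e_7$ fixes $x_{123}$ and preserves the span of the other coordinates. Thus $c$ is an $\SL(4)$-invariant quartic on $\Lambda^3(\C^4)$. But $\SL(4)$ is transitive on $\Lambda^3(\C^4) \setminus \{0\}$, so $c = 0$.
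\end{proof}

Next let $q$ be the Pfaffian of the skew-symmetric $6 \times 6$ matrix with entries $x_{ij7}$ for $i<j\leq 6$. Up to a constant, $q(y)$ is the exterior cube of the contraction $\iota y \in \Lambda^2(\C^6)$ of $y$ with $e_7^*$. If $z$ is decomposable, then so is $\iota z$, and $\iota z \wedge \iota z = 0$. Hence $q(y+tz)$ has degree at most one in $t$, and $q$ is a cubic in $W_1$.

The polynomials $\Delta^j \in W_{2j}$ and $q\Delta^j \in W_{2j+1}$ have degrees $7j$ and $7j+3$. This completes the proof of Proposition \ref{prop:W}.

\section{Types $E_7$ and $E_8$}\label{sec:E}
From now on $\g$ has type $E_n$, where $n$ is $7$ or $8$. In the Bourbaki numbering, the nodes $1,3,4,\ldots,n$ form a chain, and node $2$ is joined to node $4$.

\subsection{Trivectors as root vectors}
Let $\fp = \fl + {\rm Lie}(B)$ be the maximal parabolic subalgebra of node $2$, with Levi subalgebra $\fl$ and Levi subgroup $L$. Then $[\fl,\fl] \cong \mathfrak{sl}_n$. We have $\g = \fu \oplus \fp$ and $\fu = \bigoplus_{j \geq 1}\fu_j$, where $\fu_j$ is spanned by the $f_\alpha$ such that $\alpha_2$ has coefficient $j$ in $\alpha$.

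The $\mathfrak{sl}_n$-module $\fu_1$ is irreducible with highest weight vector $f_{\alpha_2}$. Since node $4$ is the third node of the chain, $\fu_1 \cong \Lambda^3(\C^n)$. We scale the root vectors in $\fu_1$ so that they are the trivectors $e_I$, with $f_{\alpha_2} = e_{123}$. In this way
$$
E = \Lambda^3(\C^7) \subset \fu_1 \subset \n.
$$
Let $\pi: \n \to E$ be the projection along the other root vectors. Using $\pi$, we regard $\C[E]$ as a subring of $\C[\n]$.

The \defn{trivector degree} $\deg_E p$ of $p \in \C[\n]$ is its total degree in the $35$ variables $x_I$ of $E$. Set
$$
r(\lambda) = \max\{\deg_E p \mid 0 \neq p \in R(\lambda)\}.
$$
Equivalently, $r(\lambda)$ is the largest $d$ for which $S^d(E)$ acts nontrivially on $V^a(\lambda)$. By Lemma \ref{lem:R}(1),
\begin{equation}\label{eq:super}
r(\lambda+\mu) \geq r(\lambda)+r(\mu),
\end{equation}
and equality holds if $c_{\lambda,\mu}$ is injective.

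\subsection{Failure of flatness}

\begin{theorem}\label{thm:degree}
For all $k \geq 0$ we have $r(k\omega_2) = \lfloor 7k/2 \rfloor$.
\end{theorem}

If $a$ and $b$ are odd, then \eqref{eq:super} is strict for $\lambda = a\omega_2$ and $\mu = b\omega_2$. This gives the following.

\begin{cor}\label{cor:cartan}
For odd $a,b \geq 1$, the Cartan map $V^a((a+b)\omega_2) \to V^a(a\omega_2) \otimes V^a(b\omega_2)$ is not injective.
\end{cor}

A kernel in one degree would still allow $X^a(\lambda)$ to have the correct Hilbert polynomial. In fact, even the leading coefficient is wrong.

\begin{theorem}\label{thm:flat}\
\begin{enumerate}
\item If $k \geq 1$ is odd, then $\deg X^a(k\omega_2) < \deg X(k\omega_2)$.
\item For every dominant weight $\mu$ there is $\epsilon \in \{0,1\}$ such that
$$
\deg X^a(\mu+k\omega_2) < \deg X(\mu+k\omega_2)
$$
for all sufficiently large $k \equiv \epsilon \pmod 2$.
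\item If $\lambda$ is dominant and $\lambda_2>0$, then $\deg Y^a(\lambda) < \deg X(\lambda)$.
\end{enumerate}
In each case the two polarized varieties have different Hilbert polynomials, so the first is not a flat degeneration of the second.
\end{theorem}

Parts (2) and (3) apply to every flag variety that maps equivariantly onto $X(\omega_2)$, and in particular to $G/B$.

\begin{example}
Take the seven lines of the Fano plane, and form the vector
$$
v = e_{123}\,e_{145}\,e_{167}\,e_{246}\,e_{257}\,e_{347}\,e_{356}\cdot \bar v_{2\omega_2} \in V^a(2\omega_2).
$$
Its image under the Cartan map is zero. Indeed, in each term one of the two tensor factors receives at least four trivectors, while $r(\omega_2) = 3$.

On the other hand, the span of these seven trivectors contains the usual $G_2$-invariant trivector, whose $\GL(7)$-orbit is open \cite{SK}. So $\Delta$ does not vanish on this span. The incidence matrix of the Fano plane is invertible, so the only monomial in the seven coordinates that uses each index three times is their product. This product therefore occurs in $\Delta$. We will see in Section \ref{sec:proofdegree} that $\Delta \in R(2\omega_2)$, and it follows that $v \neq 0$.
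\end{example}

\subsection{Proof of Theorem \ref{thm:degree}}\label{sec:proofdegree}
Let $\gamma$ be the positive root with $f_\gamma = e_{567}$. Note that $\omega_2(\gamma^\vee) = 1$.

\begin{lemma}\label{lem:upper}
For every dominant weight $\lambda$ we have $r(\lambda) \leq \frac72\,\lambda(\gamma^\vee)$.
\end{lemma}
\begin{proof}
Put $m = \lambda(\gamma^\vee)$, so that $f_\gamma^{m+1}v_\lambda = 0$. Since $B$ preserves the line through $v_\lambda$, we also have $({\rm Ad}(b)f_\gamma)^{m+1}v_\lambda = 0$ for every $b \in B$.

Let $H \cong \SL(7)$ be the subgroup of the nodes $1,3,4,\ldots,7$. The vector $f_\gamma$ is a lowest weight vector of the $H$-module $E$. So the orbit of its line under $B \cap H$ is the open Schubert cell of $\Gr(3,7) \subset \P(E)$. By continuity, $z^{m+1}v_\lambda = 0$ for all decomposable $z \in E$. By Lemma \ref{lem:R}(2), the operators $\partial_z^{m+1}$ annihilate $R(\lambda)$.

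Now expand $p \in R(\lambda)$ as a polynomial in the variables outside $E$, with coefficients in $\C[E]$. Each coefficient lies in $W_m$, and Proposition \ref{prop:W} bounds its degree.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $W_k \subset R(k\omega_2)$.
\end{lemma}
\begin{proof}
Let $M = U(\g) \otimes_{U(\fp)} \C_{k\omega_2}$ be the generalized Verma module, with generator $w$. It is free of rank one over $U(\fu)$, and $L$ acts on it rationally, preserving the line $\C w$. Recall that $V(\lambda)$ is the quotient of the Verma module by the submodule generated by the singular vectors $f_{\alpha_i}^{\lambda_i+1}v_\lambda$ \cite[\S 21.4]{Hum}. For $\lambda = k\omega_2$, those with $i \neq 2$ already vanish in $M$. So the kernel of $M \to V(k\omega_2)$ is
$$
U(\g)f_{\alpha_2}^{k+1}w = U(\fu)U(\fl)f_{\alpha_2}^{k+1}w.
$$
The space $U(\fl)f_{\alpha_2}^{k+1}w$ is the span of the $L$-orbit of $f_{\alpha_2}^{k+1}w$. That is, it is spanned by the vectors $z^{k+1}w$ with $z \in \fu_1 = \Lambda^3(\C^n)$ decomposable. We conclude that
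\begin{equation}\label{eq:presentation}
V(k\omega_2) \cong U(\fu)\Big/\sum_{z \text{ decomposable}} U(\fu)z^{k+1}
\end{equation}
as a $\fu$-module.

The projection $\pi$ vanishes on $[\fu,\fu] \subset \bigoplus_{j \geq 2}\fu_j$, so it extends to an algebra homomorphism $\pi: U(\fu) \to S(E)$. On $\fu_1$ it is the third exterior power of the coordinate projection $\C^n \to \C^7$. In particular, it takes decomposable trivectors to decomposable trivectors, possibly zero.

Let $p \in W_k$ be homogeneous of degree $d$. By \eqref{eq:presentation}, the formula
$$
\xi(a\,v_{k\omega_2}) = \langle \pi(a),p\rangle, \qquad a \in U(\fu),
$$
defines a linear function on $V(k\omega_2)$. Since $\n = \fu \oplus (\n \cap \fl)$ and $\n \cap \fl$ kills $v_{k\omega_2}$, the PBW theorem gives $V(k\omega_2)_{\leq d-1} = U_{\leq d-1}(\fu)v_{k\omega_2}$. Thus $\xi$ vanishes on $V(k\omega_2)_{\leq d-1}$, and induces a linear function on the degree $d$ part of $V^a(k\omega_2)$.

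Pull this function back to $S^d(\n)$. It vanishes on the multiples of $\n \cap \fl$, because these lie in $I(k\omega_2)$, and it is $a \mapsto \langle \pi(a),p\rangle$ on $S^d(\fu)$. So it is the pairing with $p \in \C[E] \subset \C[\n]$. Hence $p \in R(k\omega_2)$.
\end{proof}

Lemma \ref{lem:upper} gives $r(k\omega_2) \leq 7k/2$. Lemma \ref{lem:lower} and Proposition \ref{prop:W} give $r(k\omega_2) \geq \lfloor 7k/2 \rfloor$. This proves Theorem \ref{thm:degree}.

\subsection{Proof of Theorem \ref{thm:flat}}
We compare degrees by means of Newton--Okounkov bodies. For a submonoid $\Gamma \subset \Z_{\geq 0}^D \times \Z_{\geq 0}$, put $\Gamma_m = \{s \mid (s,m) \in \Gamma\}$. Let $K(\Gamma) \subset \R^D$ be the closed convex hull of $\bigcup_{m \geq 1} \Gamma_m/m$. We use the following counting theorem, in the form given by Lazarsfeld and Musta\c{t}\u{a}; see also \cite{KK}.

\begin{theorem}[{\cite[Proposition 2.1]{LM}}]\label{thm:LM}
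Suppose that $\Gamma_0 = \{0\}$, that $\Gamma$ lies in a monoid generated by finitely many integer vectors of the form $(s,1)$, and that $\Gamma$ generates the group $\Z^{D+1}$. Then
$$
\lim_{m \to \infty} \frac{\#\Gamma_m}{m^D} = {\rm vol}\,K(\Gamma).
$$
\end{theorem}

Define
$$
\bar r(\lambda) = \sup_{j \geq 1} \frac{r(j\lambda)}{j}.
$$
This is finite by Lemma \ref{lem:upper}. By \eqref{eq:super} and Fekete's lemma, the supremum is also the limit as $j \to \infty$. From \eqref{eq:super}, Theorem \ref{thm:degree} and Lemma \ref{lem:upper} we obtain
\begin{equation}\label{eq:rbar}
\bar r(\lambda+\mu) \geq \bar r(\lambda)+\bar r(\mu), \qquad \bar r(k\omega_2) = \tfrac72\,k, \qquad \bar r(\lambda) \leq \tfrac72\,\lambda(\gamma^\vee).
\end{equation}

\begin{lemma}\label{lem:volume}
Let $\lambda \neq 0$ be dominant and let $D = \dim X(\lambda)$. Let $A \subset R(\lambda)$ be a subspace containing $1$ and the $D$ variables of Lemma \ref{lem:R}(3). Let $a$ be the largest trivector degree of an element of $A$. If $a < \bar r(\lambda)$, then
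$$
\lim_{m \to \infty}\frac{\dim A^m}{m^D} < \lim_{m \to \infty}\frac{\dim R(m\lambda)}{m^D}.
$$
\end{lemma}
\begin{proof}
Order the monomials in the $D$ variables by trivector degree, and break ties lexicographically. Let $\Gamma'_m \subset \Gamma_m$ be the sets of exponents of the largest monomials of the nonzero elements of $A^m$ and of $R(m\lambda)$. Then $\#\Gamma'_m = \dim A^m$ and $\#\Gamma_m = \dim R(m\lambda)$.

By Lemma \ref{lem:R}(1) these sets form monoids $\Gamma' \subset \Gamma$. Both generate $\Z^{D+1}$, since $\Gamma'_1$ contains zero and the unit vectors. Let $h$ be the height of $\lambda - w_0\lambda$. By Lemma \ref{lem:R}(4), every element of $\Gamma_m$ is a sum of $m$ nonnegative integer vectors, each with coordinate sum at most $h$. So Theorem \ref{thm:LM} applies to both monoids.

View the trivector degree as a linear function on $\R^D$. It is at most $a$ on $K(\Gamma')$. By the choice of order, its maximum on $\Gamma_m$ is $r(m\lambda)$, so its maximum on $K(\Gamma)$ is $\bar r(\lambda)>a$. Thus $K(\Gamma') \subsetneq K(\Gamma)$. Both are compact convex sets with nonempty interior, and therefore the first has strictly smaller volume.
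\end{proof}

Recall the Hilbert functions of Section \ref{sec:varieties}. Applying Lemma \ref{lem:volume} to $A = R(\lambda)$, we find that
\begin{equation}\label{eq:criterion}
\bar r(\lambda) \notin \Z \quad \Longrightarrow \quad r(\lambda)<\bar r(\lambda) \quad \Longrightarrow \quad \deg X^a(\lambda)<\deg X(\lambda).
\end{equation}
Together with \eqref{eq:rbar}, this proves Theorem \ref{thm:flat}(1).

For (2), put $b_k = \bar r(\mu+k\omega_2) - 7k/2$. By \eqref{eq:rbar}, the sequence $b_k$ is nondecreasing and bounded above by $\frac72\mu(\gamma^\vee)$. Let $b$ be its limit, and choose $\epsilon \in \{0,1\}$ such that $b \notin \Z+\epsilon/2$. Then $b_k \notin \Z+\epsilon/2$ for all large $k$. If in addition $k \equiv \epsilon \pmod 2$, then $\bar r(\mu+k\omega_2) = b_k+7k/2$ is not an integer, and \eqref{eq:criterion} applies.

For (3), take $A = R'(\lambda)$. The largest trivector degree in $A$ is $a = \sum_i \lambda_i r(\omega_i)$. We have $\bar r(\omega_i) \geq r(\omega_i)$ for all $i$, and $\bar r(\omega_2) = r(\omega_2)+1/2$. So
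$$
\bar r(\lambda) \geq \sum_i \lambda_i \bar r(\omega_i) \geq a+\lambda_2/2>a,
$$
and Lemma \ref{lem:volume} completes the proof.

\subsection{Monomial bases}
For $s \in \Z_{\geq 0}^{\Phi^+}$, write $f^s = \prod_\alpha f_\alpha^{s_\alpha}$. We say that a set $S$ of exponents is a \defn{PBW basis} for $\lambda$ if the vectors $f^s\bar v_\lambda$, $s \in S$, form a basis of $V^a(\lambda)$.

The main source of such bases is the following construction of Vinberg. Fix an enumeration of $\Phi^+$, so that $f^s$ makes sense in $U(\n)$, and fix a monomial order that compares total degrees first. The pair $(\lambda,s)$ is an \defn{essential signature} if $f^sv_\lambda$ is not in the span of the vectors $f^{s'}v_\lambda$ with $s'<s$. For each $d$, the essential monomials of degree at most $d$ give a basis of $V(\lambda)_{\leq d}$. Hence the essential exponents form a PBW basis for $\lambda$.

The essential signatures form a semigroup. Vinberg conjectured that, for a suitable enumeration, it is generated by the signatures of fundamental highest weight; see \cite{Gor}, where an order of the above kind is used.

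\begin{theorem}\label{thm:bases}
In types $E_7$ and $E_8$, the following hold.
\begin{enumerate}
\item If $S$ and $S'$ are PBW bases for $\omega_2$ and $2\omega_2$, then $S' \not\subset S+S$.
\item There is no lattice polytope $P$ such that the lattice points of $P$ and of $2P$ are PBW bases for $\omega_2$ and $2\omega_2$.
\item For every enumeration of $\Phi^+$ and every monomial order refining the total degree, the semigroup of essential signatures is not generated by the signatures of fundamental highest weight.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $|s|_E$ for the sum of the $35$ entries of $s$ that belong to $E$. If $s \in S$, then $f^s\bar v_{\omega_2} \neq 0$, so $|s|_E \leq r(\omega_2) = 3$. By Lemmas \ref{lem:Delta} and \ref{lem:lower}, the invariant $\Delta$ is a nonzero linear function on $V^a(2\omega_2)$. So $\langle f^{s'},\Delta\rangle \neq 0$ for some $s' \in S'$, and then $|s'|_E = 7$. This proves (1).

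In (2), the vertices of $P$ are lattice points, so $|s|_E \leq 3$ on $P$ and $|s|_E \leq 6$ on $2P$. This again excludes $s'$. Finally, (3) follows from (1), because $\omega_2+\omega_2$ is the only way to write $2\omega_2$ as a sum of fundamental weights.
\end{proof}

\begin{remark}
Essential signatures can also be defined for monomial orders that do not refine the total degree. They need not then give bases of $V^a(\lambda)$, and Theorem \ref{thm:bases} makes no assertion about them.
\end{remark}

\section{Future directions}\label{sec:future}

\subsection{Generators and relations}
The Borel subgroup $B$ acts on $\n \cong \g/{\rm Lie}(B)$. In types $A$ and $C$, the ideal $I(\lambda)$ is the smallest $B$-stable ideal containing the powers $f_\alpha^{\lambda(\alpha^\vee)+1}$ \cite{FFL1,FFL2}. Our upper bound uses only relations of this kind, so it is consistent with the same presentation in types $E_7$ and $E_8$.

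\begin{problem}
Decide whether this presentation of $V^a(\lambda)$ holds for every simple Lie algebra.
\end{problem}

\subsection{The ring of leading forms}
The graded domain $\bigoplus_\lambda R(\lambda)$ has the same Hilbert function as the multihomogeneous coordinate ring of $G/B$. It is the natural replacement for the coordinate ring of $Y^a(\lambda)$. By Corollary \ref{cor:cartan} it needs generators beyond those of fundamental weight, and $\Delta$ is one of them.

\begin{problem}
Is $\bigoplus_\lambda R(\lambda)$ finitely generated in types $E_7$ and $E_8$? Is $X^a(2\omega_2)$ a flat degeneration of $X(2\omega_2)$?
\end{problem}

\subsection{Other weights and other types}
Our argument requires node $2$ of a subdiagram of type $E_7$ to lie in the support of the highest weight. It gives no information about $E_6$ or $F_4$.

\begin{problem}
For each exceptional Lie algebra, determine the weights $\lambda$ for which $X^a(\lambda)$ and $X(\lambda)$ have the same Hilbert polynomial.
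\end{problem}

\end{document}
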